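# Valid and Optimal Tests of Directed Edges with Unspecified Interventions, without Graph Recovery

Claude

*Autonomous unpublished manuscript*

**Abstract.** For a Gaussian directed acyclic graph with interventions of unknown targets, existing edge tests are justified by first recovering the ancestral relations, which requires a minimal signal strength throughout the graph. We remove this requirement. First, assuming one instrument for the head of each tested edge, we construct in polynomial time p-values of level at most $\alpha+6/n^2$. This holds in finite samples and high dimensions, for edges of any size, and without faithfulness. Second, under norm and sparsity conditions, the test detects edges of order $n^{-1/2}$, and it attains the Neyman–Pearson envelope when the instrument is unique. When every variable has exactly one instrument, a refinement is locally most powerful. Finally, oracle behavior is incompatible with uniform validity, and instrument strength of order $\sqrt{\log(q)/n}$ is necessary, where $q$ is the number of interventions.

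## 1. Introduction

Genetic variants and experimental stimuli can orient the edges of a network, but their targets are seldom known. Li, Shen and Pan (2023), cited below as LSP, describe this situation by a Gaussian directed acyclic graph (DAG) with $p$ primary variables and $q$ additive interventions. They estimate the ancestral relation graph (ARG) by peeling and calibrate a likelihood ratio by data perturbation. Their main theorems assume that every nonzero total effect of an intervention is at least of order $\sqrt{\log(nq)/n}$. The estimated ARG is then eventually correct, and their test behaves like an oracle that knows it. They leave open whether valid p-values can be obtained without such a reconstruction.

Peeling has since been extended to hidden confounding (Chen et al., 2024), generalized linear models (Wang et al., 2024) and semiparametric models (Zou et al., 2025). Where these papers give tests, they again rest on a consistent ARG. With known targets, Hou et al. (2026) control familywise error given enough first-stage power, and P. Li (2026) certifies edges from covariance changes in finite samples. For observational data, Robins et al. (2003) show that uniform inference can be impossible. Zhao (2026) quantifies the cost of one weak edge for intervals on a total effect, given a superset of the skeleton. None of these results gives uniformly valid $n^{-1/2}$-scale tests in a large graph with unknown targets and arbitrarily many weak edges.

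We answer the question of LSP and determine what validity costs.

- **Modeling.** An instrument of a variable reveals its parents without any causal order (Proposition 1).
- **Structure learning.** A screening algorithm reports no false ancestral relation, however weak the edges. It recovers the ARG under a signal condition on fewer effects than LSP use (Theorem 1).
- **Inference.** Our p-values are valid in finite samples for all edge and pathway hypotheses (Theorem 2). Of the minimal signal condition, only one entry per tested head is retained. The no-cancellation condition of LSP, their dimension condition and their regularity condition on the hypothesis are all dropped.
- **Optimality.** We obtain local power (Theorem 3), matching upper bounds (Theorems 4 and 5), and the necessity of the remaining signal condition (Theorem 6).

Several tools are borrowed. We use the debiased Lasso (Zhang and Zhang, 2014; Javanmard and Montanari, 2014) with explicit bias bounds (Cai and Guo, 2017), the selector of Rosenbaum and Tsybakov (2010), and the computable sensitivities of Gautier and Tsybakov (2011). Maximizing a p-value over possibly valid instruments follows Berger and Boos (1994) and Kang et al. (2022); see also Guo (2023). Zhao (2026) also chooses a test direction on a small subsample, and P. Li (2026) also prunes candidates by certified ancestry.

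Section 2 states the problem, Section 3 gives the methods, Section 4 gives the theory, and Section 5 concludes. The Appendix contains the proofs.

## 2. Gaussian Directed Acyclic Graph with Additive Interventions

The model of LSP is
$$
Y=U^\top Y+W^\top X+\varepsilon,\qquad \varepsilon\sim N(0,\Sigma),\quad \Sigma=\operatorname{Diag}(\sigma_1^2,\dots,\sigma_p^2)\succ0, \tag{1}
$$
where $\varepsilon$ is independent of $X\in\mathbb R^q$ and $\theta=(U,W,\Sigma)$ is unknown. The edges $\mathcal E=\{(k,j):U_{kj}\ne0\}$ form a DAG, with parent, ancestor and descendant sets $\mathrm{pa}(j)$, $\mathrm{an}(j)$ and $\mathrm{de}(j)$. A parent is *unmediated* if the edge is the only directed path to its child.

We call $Y_j$ a *target* of $X_l$ if $W_{lj}\neq0$. If it is the only target, $X_l$ is an *instrument* of $Y_j$. The ARG consists of $\mathcal E_+=\{(k,j):k\in\mathrm{an}(j)\}$ and the set $\mathcal I_+$ of pairs $(l,j)$ such that $X_l$ targets $Y_j$ or one of its ancestors. Put
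$$
B=I-U,\quad T=B^{-1},\quad V=WT,\quad \Psi=T^\top\Sigma T,\quad \Gamma=V\Psi^{-1}=W\Sigma^{-1}B^\top .
$$
Then $Y\mid X\sim N(V^\top X,\Psi)$. We write $V_l$ and $\Gamma_l$ for the $l$th rows, taken as column vectors, so that $\Psi\Gamma_l=V_l$.

### 2.1 Identifiability and Instruments

LSP identify $\theta$ under three conditions:

- (1A) $\mathbb E XX^\top\succ0$.
- (1B) $V_{lj}\ne0$ whenever $X_l$ targets an unmediated parent of $Y_j$.
- (1C) Every variable has an instrument.

Peeling uses only $V$. We also use $\Gamma$.

**Proposition 1.** *For every $l$, $V_l^\top\Gamma_l=\sum_tW_{lt}^2/\sigma_t^2$. If $X_l$ is an instrument of $Y_j$, then $V_{lj}=W_{lj}$,*
$$
\operatorname{supp}V_l\subseteq\{j\}\cup\mathrm{de}(j),\qquad \Gamma_l=(W_{lj}/\sigma_j^2)B_{\cdot j},
$$
*and hence $U_{kj}=-\Gamma_{lk}/\Gamma_{lj}$ for $k\ne j$. Conversely, if $\operatorname{supp}V_l\cap\operatorname{supp}\Gamma_l=\{j\}$, the distribution has a representation (1) in which $X_l$ is an instrument of $Y_j$.*

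The formula for $\Gamma_l$ is a quantitative version of the familiar fact that conditioning on a collider links its parents. It holds whether or not $Y_k$ precedes $Y_j$.

### 2.2 Problem Statement

For a set $\mathcal H$ of ordered pairs, the *edge null* states that $U_{kj}=0$ for all $(k,j)\in\mathcal H$. The *pathway null* states that $U_{kj}=0$ for some $(k,j)\in\mathcal H$. The following example shows why the test of LSP needs a signal condition.

**Example 1.** Let $p=q=2$, $W=I$ and $\Sigma=I/2$, and let $X_1,X_2$ be independent random signs. At $U=0$, the oracle test of $U_{12}=0$ asymptotically rejects when $|Z_n|>z_{1-\alpha/2}$, where $Z_n=2(3n)^{-1/2}\sum_iY_{i1}\varepsilon_{i2}$.

Now set $U_{21}=h/\sqrt n$. The null and (1A)–(1C) still hold. The score $2n^{-1/2}\sum_iY_{i2}\varepsilon_{i1}$ has covariance $1/\sqrt3$ with $Z_n$. By Le Cam's third lemma, the limiting rejection probability is $\mathbb P(|N(h/\sqrt3,1)|>z_{1-\alpha/2})$, which tends to one as $h\to\infty$. Thus every test that agrees with the oracle with probability tending to one at $U=0$ has asymptotic size one. This includes the test of LSP when tuned for that point.

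We therefore seek validity over the following classes. Fix integers $\kappa,d\ge1$ and $w>0$. Let $\mathcal P_j$ consist of all $\theta$ such that

- $\max_m\Psi_{mm}\le1$, which is a choice of scale;
- every column of $V$ has at most $\kappa$ nonzero entries, and $|\mathrm{pa}(j)|\le d$;
- $Y_j$ has an instrument with $|W_{lj}|\ge w$.

Let $\mathcal P=\bigcap_j\mathcal P_j$. After rescaling, $\mathcal P$ contains the parameters covered by LSP's main theorems: take $\kappa$ and $d$ to be upper bounds on the sparsities and $w$ to be their minimal signal.

## 3. Methodology

We have a main sample $(\mathbf X,\mathbf Y)$ of size $n$ and an independent pilot sample of size $n_0\le n$. The pilot only chooses test directions. Set
$$
s=d+1,\qquad \lambda=2\sqrt{\log(n(p+q))/n},\qquad \lambda_0=\lambda\sqrt{n/n_0},
$$
and assume $\lambda\le1/2$. A superscript $0$ marks quantities computed from the pilot, with $(n_0,\lambda_0)$ in place of $(n,\lambda)$. The inputs are $\kappa,d,w$, a design constant $c_1$ (Assumption A below), and a tuning constant $L$.

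### 3.1 Structure Learning via Screening

**Algorithm 1 (estimates with error bounds).**

1. Let $\widetilde V_{\cdot m}$ minimize $\|\mathbf Y_{\cdot m}-\mathbf Xv\|_2^2/(2n)+2\lambda\|v\|_1$. Put $\widehat{\mathbf E}=\mathbf Y-\mathbf X\widetilde V$ and $\widehat\Psi=\widehat{\mathbf E}^\top\widehat{\mathbf E}/n$.
2. Let $\mathbf z_l$ be the shortest vector with $\omega_l:=\|\mathbf X^\top\mathbf z_l/n-e_l\|_\infty\le L\lambda$. If there is none, take $\mathbf z_l=0$ and $\omega_l=1$. Put $\widehat V_l=\widetilde V_l+\widehat{\mathbf E}^\top\mathbf z_l/n$ and
$$
K_l=\frac{\|\mathbf z_l\|_2^2}{n},\quad \eta_l=\frac{24\kappa\lambda\omega_l}{c_1},\quad \eta=\frac{84\kappa\lambda^2}{c_1},\quad \lambda_l=\sqrt{K_l}\,\lambda+\eta_l,\quad \lambda_\Psi=2\lambda+\eta .
$$
3. Let $(\widehat\Gamma_l,t_l)$ minimize $t$ over $(\gamma,t)$ subject to $\|\gamma\|_1\le t$ and $\|\widehat\Psi\gamma-\widehat V_l\|_\infty\le\lambda_l+\lambda_\Psi t$.
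4. Put $\widehat c=\min\{\|\widehat\Psi x\|_\infty:\|x\|_\infty=1,\ \|x\|_1\le2s\}$ and
$$
r_l=2(\lambda_l+\lambda_\Psi t_l)/(\widehat c-2s\lambda_\Psi)_+\in(0,\infty].
$$

Write $D_l=\{m:|\widehat V_{lm}|>\lambda_l\}$ and $P_l=\{m:|\widehat\Gamma_{lm}|>r_l\}$.

**Algorithm 2 (screening).**

1. Start from the candidate sets $\mathcal C_j=\{l:|\widehat V_{lj}|\ge w-\lambda_l,\ D_l\cap P_l\subseteq\{j\}\}$.
2. Use this step only if $\theta\in\mathcal P$ is assumed. Repeat the following until nothing changes or a candidate set is empty.
   - Record $j\prec m$ if $m\ne j$ and $m\in D_l$ for all $l\in\mathcal C_j$. Close $\prec$ transitively.
   - Delete $l$ from $\mathcal C_j$ if $D_l$ contains some $a\prec j$, or if $P_l$ contains some $m$ with $j\prec m$.
3. Return the $\mathcal C_j$ and $\widehat{\mathcal E}_+=\{(k,j):k\prec j\}$, together with
$$
\widehat{\mathcal I}_+=\{(l,j):D_l\text{ contains }j\text{ or some }a\prec j\},\qquad \widehat{\mathcal E}=\{(k,j):k\ne j,\ k\in P_l\ \forall l\in\mathcal C_j\}.
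$$

Computing $\widehat c$ takes $p$ linear programs. All optimization problems in this article are linear or convex quadratic programs of polynomial size.

### 3.2 Inference for a DAG

#### 3.2.1 Testing directed edges and pathways

Fix $(k,j)$ and $l\in\mathcal C_j$. Define
$$
\mathcal N_l=\{j\}\cup D_l^c,\qquad \mathcal N_l^0=\{j\}\cup\{m:|\widehat V^0_{lm}|\le\lambda_l^0+2\lambda_l\}.
$$
Let $u$ minimize $u^\top\widehat\Psi^0u$ subject to
$$
\|u\|_1\le L,\qquad \|(\widehat\Psi^0u-e_k)_{\mathcal N_l^0}\|_\infty\le L\lambda_\Psi^0, \tag{2}
$$
with $u=0$ if (2) is infeasible. Let $\check\beta$ be $\widehat\Gamma_l$ with its entries outside $\mathcal N_l$ set to zero. We estimate $\Gamma_{lk}$ by $S$, and bound its bias and variance using $\widehat b$ and $\widehat\tau^2$:
$$
\begin{aligned}
S&=\check\beta_k+u^\top(\widehat V_l-\widehat\Psi\check\beta),\\
\widehat b&=2sr_l\|(e_k-\widehat\Psi u)_{\mathcal N_l}\|_\infty+\|u\|_1\{\eta_l+(\eta+2\lambda^2)(t_l+2sr_l)+2\lambda\lambda_l\}+2\lambda|u^\top\widehat V_l|,\\
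\widehat\tau^2&=(u^\top\widehat\Psi u+\lambda_\Psi\|u\|_1^2)\{K_l+(|\widehat V_{lj}|+\lambda_l)(|\widehat\Gamma_{lj}|+r_l)\}.
\end{aligned}
$$
If $r_l<\infty$, $|\widehat V_{lj}|>\lambda_l$ and the numerator below is positive, set
$$
p_l^\pm=1-\Phi\left(\frac{\sqrt n\{\mp\operatorname{sgn}(\widehat V_{lj})S-\widehat b\}}{\widehat\tau}\right).
$$
Otherwise set $p_l^\pm=1$.

The p-value against $\pm U_{kj}>0$ is $\mathrm{Pval}_{kj}^\pm=\max_{l\in\mathcal C_j}p_l^\pm$, taken as one if $\mathcal C_j$ is empty. The two-sided p-value is $\mathrm{Pval}_{kj}=\min(1,2\mathrm{Pval}_{kj}^+,2\mathrm{Pval}_{kj}^-)$. For the edge null and the pathway null, respectively, we use
$$
\mathrm{Pval}=\min\{1,|\mathcal H|\min_{\mathcal H}\mathrm{Pval}_{kj}\}\qquad\text{and}\qquad \mathrm{Pval}=\max_{\mathcal H}\mathrm{Pval}_{kj}. \tag{3}
$$

#### 3.2.2 Using the instruments of all variables

Over $\mathcal P$, the other instruments carry further information. Run both algorithms on the pilot, and suppose that $\mathcal C_m^0=\{\iota(m)\}$ for all $m$. Let $\mathcal F$ contain the pairs $(a,b)$, $a\ne b$, for which the pilot did not record $b\prec a$. Let $V_\iota$ be the matrix with rows $V_{\iota(1)},\dots,V_{\iota(p)}$.

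Both $V_\iota B$ and $B^\top\Psi B$ are diagonal. We combine these restrictions, in the spirit of Hausman et al. (1987). Let $\widehat B$ have columns $\widehat\Gamma_{\iota(m)}/\widehat\Gamma_{\iota(m)m}$, with off-diagonal entries outside $\mathcal F$ set to zero. Put $\widehat\sigma_m^2=|\widehat V^0_{\iota(m)m}/\widehat\Gamma^0_{\iota(m)m}|$. Among $p\times p$ matrices $F,G$ with zero diagonals and $G$ symmetric, minimize
$$
\widehat{\mathcal V}=\frac1{n_0}\sum_b\widehat\sigma_b^2\Big\|\sum_aF_{ab}\mathbf z^0_{\iota(a)}\Big\|_2^2+\sum_{a<b}\widehat\sigma_a^2\widehat\sigma_b^2G_{ab}^2
$$
subject to
$$
\|F\|_1+\|G\|_1\le L,\qquad \sum_b\max_{a:(a,b)\in\mathcal F}\big|(\widehat V_\iota^{0\top}F+\widehat\Psi^0\widehat B^0G-e_ke_j^\top)_{ab}\big|\le L\lambda_0. \tag{4}
$$
Here $\|\cdot\|_1$ is entrywise. With the Frobenius inner product, define
$$
\widetilde U=-\widehat B_{kj}+\langle F,\widehat V_\iota\widehat B\rangle+\tfrac12\langle G,\widehat B^\top\widehat\Psi\widehat B\rangle .
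$$
The *combined test* rejects when $\sqrt n\,\widetilde U>z_{1-\alpha}\widehat{\mathcal V}^{1/2}$. If some $\mathcal C_m^0$ is not a singleton, if $(k,j)\notin\mathcal F$, or if (4) is infeasible, it rejects when $\mathrm{Pval}_{kj}^+\le\alpha$ instead.

## 4. Theory

### 4.1 Structure Learning

Theorems 1 and 2 are conditional on the design. They use the restricted eigenvalue condition of LSP.

**Assumption A.** *Every column satisfies $\|\mathbf X_{\cdot l}\|_2^2\le n$. Moreover, $\|\mathbf Xv\|_2^2\ge nc_1\|v\|_2^2$ whenever $\|v_{A^c}\|_1\le3\|v_A\|_1$ for some $|A|\le\kappa$.*

Call $Y_a$ a *first target* of $X_l$ if $X_l$ targets $Y_a$ and none of its ancestors.

**Theorem 1.** *Suppose Assumption A holds and $\theta\in\mathcal P$. With probability at least $1-6/n^2$:*

*(A) $\widehat{\mathcal E}_+\subseteq\mathcal E_+$, $\widehat{\mathcal I}_+\subseteq\mathcal I_+$ and $\widehat{\mathcal E}\subseteq\mathcal E$. Each $\mathcal C_j$ contains all instruments of $Y_j$ with $|W_{lj}|\ge w$.*

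*(B) Suppose also that, for every $l$, we have $w>2\lambda_l$, and $|V_{lm}|>2\lambda_l$ whenever $Y_m$ is a first target of $X_l$ or has a first target of $X_l$ as an unmediated parent. Then $(\widehat{\mathcal E}_+,\widehat{\mathcal I}_+)=(\mathcal E_+,\mathcal I_+)$.*

Part (A) needs neither (1B) nor a lower bound on any edge. Part (B) restricts only some of the entries restricted by LSP's Assumption 3 or by its relaxation, their Assumption 5. Its threshold has the same order as theirs when $\lambda_l\asymp\lambda$, which holds under the next assumption. Let $\|A\|_*$ be the largest $\ell_1$ norm of a row or column of $A$.

**Assumption B.** *For a constant $M$, as $n\to\infty$:*

- *The observations of $X$ are i.i.d. in $[-1,1]^q$. The matrices $Q=\mathbb EXX^\top$ and $\Theta=Q^{-1}$ satisfy $\|Q\|_*,\|\Theta\|_*\le M$.*
- *$\|U\|_*,\|W\|_*,\|T\|_*\le M$ and $\min_m\sigma_m\ge1/M$.*
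- *$(\kappa+d)\log(n(p+q))=o(\sqrt{n_0})$.*

Under Assumption B we take $c_1=1/(2M)$, and $L$ and then $C$ denote sufficiently large constants. Parameters may depend on $n$. If $(\kappa+d)\log(n(p+q))=o(\sqrt n)$, one can choose $n_0=o(n)$. Let $\mathcal L_j$ be the set of instruments of $Y_j$ with $|W_{lj}|\ge w/2$.

**Proposition 2.** *Suppose Assumption B holds and $w\ge C\lambda$. Then $\mathbb P(\mathcal C_j\subseteq\mathcal L_j)\to1$ in either of the following cases.*

*(i) $\theta\in\mathcal P_j$, and every $l\notin\mathcal L_j$ with $|V_{lj}|\ge w/2$ satisfies $\min(|V_{lm}|,|\Gamma_{lm}|)\ge C\lambda$ for some $m\ne j$.*

*(ii) $\theta\in\mathcal P$ satisfies (1B), the nonzero entries of $V$ and $\Gamma$ are at least $C\lambda$ in size, and Step 2 of Algorithm 2 is used. The conclusion then holds for all $j$ simultaneously.*

*In both cases, with probability tending to one, $\widehat{\mathcal E}$ contains every $(k,j)$ with $|U_{kj}|\ge C\lambda/w$.*

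Case (i) asks that invalid instruments be detectably invalid, and it allows arbitrarily weak edges. For an instrument of another variable it is automatic once $w/\lambda$ is large. Case (ii) covers every fixed parameter satisfying (1A)–(1C). By contiguity (Appendix A.8), $\mathbb P(\mathcal C_j\subseteq\mathcal L_j)\to1$ persists when an edge of order $n^{-1/2}$ is added.

### 4.2 Inferential Theory

**Theorem 2 (Finite-sample validity).** *Suppose Assumption A holds and $\theta\in\mathcal P_j$ for each $(k,j)\in\mathcal H$. If Step 2 of Algorithm 2 is used, suppose $\theta\in\mathcal P$. Then, for every $\mathcal H$ and every $\alpha\in(0,1)$, each p-value in (3) satisfies*
$$
\mathbb P_\theta(\mathrm{Pval}\le\alpha)\le\alpha+6/n^2
$$
*under its null hypothesis. The same bound holds for $\mathrm{Pval}_{kj}^\pm$ when $\pm U_{kj}\le0$.*

No part of the graph has to be recovered. The theorem assumes nothing about the pilot or the conditioning of $\Psi$, and $\mathcal H$ may form cycles with $\mathcal E$.

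We turn to power, with $\alpha<1/2$ from now on. For an instrument $X_l$ of $Y_j$, and for $\mathcal N=\mathrm{de}(j)^c$ or $\mathcal N=\{1,\dots,p\}$, define
$$
R_l^2=\frac{W_{lj}^2}{W_{lj}^2+\sigma_j^2\Theta_{ll}},\qquad v_{\mathcal N}=\sum_{a\in\mathcal N}\frac{B_{ka}^2}{\sigma_a^2},\qquad \zeta_l=\frac{\sqrt n\,U_{kj}R_l}{\sigma_j\sqrt{v_{\mathcal N}}}.
$$
The quantity $R_l^2$ is the partial $R^2$ of the instrument given the other interventions.

**Theorem 3 (Power).** *Suppose Assumption B holds, $\theta\in\mathcal P_j$ (or $\theta\in\mathcal P$ if Step 2 of Algorithm 2 is used), $U_{kj}>0$, $w\ge C\lambda$, $|\mathcal L_j|\le M$ and $\mathbb P(\mathcal C_j\subseteq\mathcal L_j)\to1$. Then*
$$
\mathbb P_\theta(\mathrm{Pval}^+_{kj}\le\alpha)\ge1-\sum_{l\in\mathcal L_j}\Phi(z_{1-\alpha}-\zeta_l)-o(1)
$$
*with $\mathcal N=\{1,\dots,p\}$. The bound holds with $\mathcal N=\mathrm{de}(j)^c$ if $|V_{lm}|\ge C\lambda_0$ for all $l\in\mathcal L_j$ and $m\in\mathrm{de}(j)$.*

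The case $U_{kj}<0$ is symmetric. In particular, the power tends to one when $\sqrt n\,w|U_{kj}|\to\infty$, with no logarithmic loss.

### 4.3 Optimality

A sequence of tests is *honest* over a null set if the limit superior of its largest rejection probability on that set is at most $\alpha$.

**Theorem 4 (Power envelope over $\mathcal P_j$).** *Suppose Assumption B holds and $n_0=o(n)$. Let $\theta\in\mathcal P_j$ have $\max_m\Psi_{mm}\le1/2$ and $0<U_{kj}\to0$. Let $X_l$ be an instrument of $Y_j$ with $|W_{lj}|\ge w$, and suppose $\zeta_l\to\zeta<\infty$ for $\mathcal N=\mathrm{de}(j)^c$. Assume that the sparsity bounds leave the following room:*

- *$\kappa\ge\min\{q,\ \max_m\|V_{\cdot m}\|_0+\|\Theta_{\cdot l}\|_0\}$.*
- *$d\ge|\mathrm{pa}(j)\cup\operatorname{supp}g|$, where $g$ is the coefficient of $Y_{\mathcal N\setminus\{j,k\}}$ in the regression of $Y_k$ on $(Y_{\mathcal N\setminus\{j,k\}},X)$.*

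*Then every test that is honest over $\mathcal P_j\cap\{U_{kj}=0\}$ has asymptotic power at most $\Phi(\zeta-z_{1-\alpha})$ at $\theta$.*

When $\mathcal L_j$ is a singleton and the effects on descendants are detectable, Theorems 3 and 4 agree, including the constant. No unbiasedness or regularity is imposed on the competing tests.

Next consider the setting of LSP, in which all variables have instruments. Fix $w$, and let $\mathcal P^*$ consist of the $\theta\in\mathcal P$ that obey the bounds in Assumption B. Let $\theta^\circ\in\mathcal P^*$ have $U_{kj}=0$ and $k\notin\mathrm{de}(j)$, and let each $Y_m$ have exactly one instrument $X_{\iota(m)}$. Consider the following coordinates and their scores at $\theta^\circ$:

- $U_{ab}$ for $a\notin\{b\}\cup\mathrm{de}(b)$, with score $Y_a\varepsilon_b/\sigma_b^2$;
- $W_{lb}$ for $l\notin\{\iota(a):a\ne b\}$, with score $X_l\varepsilon_b/\sigma_b^2$.

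Let $\mathcal J$ be the covariance matrix of these scores, and put $v^\circ=(\mathcal J^{-1})_{kj,kj}$. Both directions between two unordered variables are included, because each is a DAG perturbation on its own.

**Theorem 5 (Local optimality over $\mathcal P^*$).** *Suppose Assumption B holds and $n_0=o(n)$.*

*(A) The combined test is honest over $\mathcal P^*\cap\{U_{kj}\le0\}$.*

*Suppose further that $\theta^\circ$ satisfies Proposition 2(ii) with $\lambda_0$ in place of $\lambda$, and that column $(k,j)$ of $\mathcal J^{-1}$ has bounded $\ell_1$ norm. Suppose also that changing one listed coordinate by $O(n^{-1/2})$ does not leave $\mathcal P^*$. Change $U_{kj}$ to $\delta/\sqrt n$, with $\delta>0$ fixed.*

*(B) The combined test has power at least $\Phi(\delta/\sqrt{v^\circ}-z_{1-\alpha})-o(1)$.*

*(C) For $\delta\le1$, every test that is honest over $\mathcal P^*\cap\{U_{kj}=0\}$ has power at most $\alpha+\delta\Phi'(z_{1-\alpha})/\sqrt{v^\circ}+C\delta^2+o(1)$.*

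The two bounds have the same slope at $\delta=0$, so the combined test is locally most powerful. The $\ell_1$ condition holds for a fixed model, and also for orthogonal interventions.

**Proposition 3.** *In this setting, let $Q$ be diagonal and put $\pi_a=W_{\iota(a)a}^2Q_{\iota(a)\iota(a)}/\sigma_a^2$. Then the $\ell_1$ condition holds, and*
$$
v^\circ=\sigma_j^2\sum_{a\notin\{j\}\cup\mathrm{de}(j)}\frac{B_{ka}^2}{\sigma_a^2(\pi_a+\rho_a)},\qquad
\rho_a=\begin{cases}1,&a\in\mathrm{an}(j),\\ R_{\iota(j)}^2,&\text{otherwise}.\end{cases}
$$

For the empty graph, the oracle information is $(\pi_k+1)\sigma_k^2/\sigma_j^2$, while the honest information is $(\pi_k+R_{\iota(j)}^2)\sigma_k^2/\sigma_j^2$. The difference is the exact cost of not knowing the order.

Finally, the lower bound on instrument strength cannot be removed.

**Theorem 6 (Necessity).** *Let $p=2$, let $X$ be uniform on $\{-1,1\}^q$, and let $q\to\infty$ with $\log q=o(\sqrt n)$, where $n$ is the total sample size. Take $\kappa=4$, $d=1$ and $w^2\le\log(q)/(5n)$. Consider any test that is honest over the points of $\mathcal P\cap\{U_{12}=0\}$ satisfying (1A)–(1C). Its asymptotic power is at most $\alpha$ at*
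$$
Y_1=X_1+\varepsilon_1,\qquad Y_2=Y_1+X_2+\varepsilon_2,\qquad \Sigma=I/2 .
$$

For $C\lambda\le w\le1$, Theorem 3 gives power tending to one at this same point. The two thresholds have the same order when $q$ is at least a power of $n$.

## 5. Summary

Directed edges can be tested validly without reconstructing the graph. It suffices that the head of the edge has an instrument above the noise level, and a condition of this kind is necessary. The resulting loss relative to the oracle is unavoidable, and Theorems 4 and 5 quantify it.

Several limitations remain. The power results use Assumption B, which excludes hubs of unbounded total weight and asks for more sparsity than LSP need. Theorems 1 and 2 do not use it. The exact constants require unique instruments, and Theorem 5 is optimal only to first order in $\delta$. The Bonferroni rule in (3) is not claimed to be optimal for large $\mathcal H$. Hidden confounding is not treated. The finite-sample constants are conservative, and we have not studied the methods numerically.

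## Appendix A. Technical Proofs

Write $\mathbf E=\mathbf Y-\mathbf XV$. Given the design, its rows are independent $N(0,\Psi)$ vectors.

### A.1 Proof of Proposition 1

The direct statements follow from $V=WT$, $\Gamma=W\Sigma^{-1}B^\top$ and $V\Gamma^\top=W\Sigma^{-1}W^\top$.

For the converse, order the variables with $\{m:V_{lm}=0\}$ first, then $j$, then the rest. Successive regressions give a representation $(U',W',\Sigma')$. Since $V_l$ vanishes on the first block, so does $W'_{l\cdot}$, and $W'_{lj}=V_{lj}\ne0$. Since $\Gamma_l$ vanishes on the last block, backward substitution in $\Gamma=W'\Sigma'^{-1}B'^\top$ shows that $W'_{l\cdot}$ vanishes there too. ∎

### A.2 Error Bounds for Algorithm 1

**Lemma 1.** *Suppose Assumption A holds, $\max_m\Psi_{mm}\le1$, and the columns of $V$ are $\kappa$-sparse. There is an event $\mathcal A$, of probability at least $1-2(2pq+p^2)/(n(p+q))^2$, on which the following hold for all $l$:*

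*(a) $\|\widehat V_l-V_l-\mathbf E^\top\mathbf z_l/n\|_\infty\le\eta_l$ and $\|\widehat V_l-V_l\|_\infty\le\lambda_l$.*

*(b) $\|\widehat\Psi-\mathbf E^\top\mathbf E/n\|_{\max}\le\eta$ and $\|\widehat\Psi-\Psi\|_{\max}\le\lambda_\Psi$.*

*(c) $t_l\le\|\Gamma_l\|_1$. If $\|\Gamma_l\|_0\le s$, then $\|\widehat\Gamma_l-\Gamma_l\|_\infty\le r_l$ and $\|\widehat\Gamma_l-\Gamma_l\|_1\le2sr_l$.*

*Proof.* Lemma 1 of Laurent and Massart (2000) gives $\mathbb P(|\chi_n^2-n|>2\sqrt{nx}+2x)\le2e^{-x}$. Take $x=n\lambda^2/2$ and use $\lambda\le1/2$. Then each of the events
$$
|N(0,1)|>\sqrt n\lambda,\qquad |\chi_n^2/n-1|>2\lambda \tag{5}
$$
has probability at most $2/(n(p+q))^2$.

Apply the first bound to the $2pq$ variables $\mathbf X_{\cdot l}^\top\mathbf E_{\cdot m}$ and $\mathbf z_l^\top\mathbf E_{\cdot m}$. Apply the second to the $p^2$ vectors $\mathbf E_{\cdot a}$ and $\mathbf E_{\cdot a}\pm\mathbf E_{\cdot b}$. On the resulting event $\mathcal A$, polarization gives
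$$
\|\mathbf X^\top\mathbf E/n\|_{\max}\le\lambda,\quad \|\mathbf E^\top\mathbf z_l/n\|_\infty\le\sqrt{K_l}\lambda,\quad \|\mathbf E^\top\mathbf E/n-\Psi\|_{\max}\le2\lambda .
$$

Let $x$ be a column of $\Delta=\widetilde V-V$, and let $A$ be the support of that column of $V$. The Lasso's basic inequality is $\|\mathbf Xx\|_2^2/(2n)\le3\lambda\|x_A\|_1-\lambda\|x_{A^c}\|_1$. Assumption A then gives
$$
\|\mathbf Xx\|_2^2/n\le36\kappa\lambda^2/c_1,\qquad \|x\|_1\le24\kappa\lambda/c_1 .
$$
Parts (a) and (b) follow from $\widehat{\mathbf E}=\mathbf E-\mathbf X\Delta$ and
$$
\widehat V_l-V_l=\mathbf E^\top\mathbf z_l/n+\Delta^\top(e_l-\mathbf X^\top\mathbf z_l/n).
$$

By (a) and (b), $(\Gamma_l,\|\Gamma_l\|_1)$ is feasible in Step 3. Hence $\|\widehat\Gamma_l\|_1\le t_l\le\|\Gamma_l\|_1$. If $\Gamma_l$ is $s$-sparse, this implies $\|x\|_1\le2s\|x\|_\infty$ for $x=\widehat\Gamma_l-\Gamma_l$. Using $\|\Gamma_l\|_1\le t_l+\|x\|_1$, we get
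$$
\widehat c\|x\|_\infty\le\|\widehat\Psi x\|_\infty\le2\lambda_l+2\lambda_\Psi t_l+2s\lambda_\Psi\|x\|_\infty,
$$
which proves (c). ∎

### A.3 Proof of Theorem 1

Work on $\mathcal A$, where $D_l\subseteq\operatorname{supp}V_l$ for every $l$.

(A) Let $X_l$ be an instrument of $Y_j$ with $|W_{lj}|\ge w$. Proposition 1 and Lemma 1 give $D_l\subseteq\{j\}\cup\mathrm{de}(j)$ and $P_l\subseteq\{j\}\cup\mathrm{pa}(j)$. Thus $l\in\mathcal C_j$ initially.

As long as all such instruments remain, every recorded relation is true. As long as every recorded relation is true, acyclicity prevents any such instrument from being deleted. Induction over the steps proves (A).

(B) We show, by induction on $j$ along a topological order, that $j\prec m$ at termination whenever $Y_j$ is an unmediated parent of $Y_m$. A longest directed path between two variables consists of unmediated edges. The induction hypothesis therefore gives $a\prec j$ for all $a\in\mathrm{an}(j)$.

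Take $l\in\mathcal C_j$. Since $|V_{lj}|\ge w-2\lambda_l>0$, $X_l$ targets $Y_j$ or an ancestor. If it targeted an ancestor, it would have a first target $a\in\mathrm{an}(j)$ with $a\in D_l$, and $l$ would have been deleted. So $Y_j$ is a first target, and $m\in D_l$. This holds for all $l\in\mathcal C_j$, so $j\prec m$.

Transitivity gives $\widehat{\mathcal E}_+=\mathcal E_+$. All first targets of $X_l$ lie in $D_l$, which gives $\widehat{\mathcal I}_+=\mathcal I_+$. ∎

### A.4 Proof of Theorem 2

Condition on the design and the pilot, so that $u$ is fixed. For an instrument $X_l$ of $Y_j$, write
$$
\beta=\Gamma_l,\quad v=u^\top\Psi u,\quad c=u^\top V_l,\quad \rho^2=\beta^\top\Psi\beta=V_{lj}\Gamma_{lj},\quad \tau^2=v(K_l+\rho^2)-c^2 .
$$

**Lemma 2.** *Let $|\mathrm{pa}(j)|\le d$. There is a variable $Z\sim N(0,1)$ such that, on $\mathcal A$, outside two events of the form (5), and when $r_l<\infty$,*
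$$
|S-\beta_k-\tau Z/\sqrt n|\le\widehat b,\qquad \tau\le\widehat\tau .
$$

*Proof.* The inequality $\tau\le\widehat\tau$ follows from Lemma 1. For the other claim, write
$$
S-\beta_k=(e_k-\widehat\Psi u)^\top(\check\beta-\beta)+u^\top(\widehat V_l-\widehat\Psi\beta).
$$
By Proposition 1, $\beta$ is supported on $\mathcal N_l$. So the first term is at most $2sr_l\|(e_k-\widehat\Psi u)_{\mathcal N_l}\|_\infty$ in size.

Put $\mathbf f=\mathbf Eu$ and $\mathbf g=\mathbf E\beta$. By Lemma 1, the second term is within $\|u\|_1(\eta_l+\eta\|\beta\|_1)$ of
$$
H=c+\mathbf f^\top(\mathbf z_l-\mathbf g)/n .
$$
If $u=0$, then $H=\tau=0$ and we are done.

Otherwise, the pairs $(f_i,g_i)$ are i.i.d. normal with variances $v,\rho^2$ and covariance $c$. Hence $\mathbf g=(c/v)\mathbf f+\rho_\perp\mathbf g'$, where $\rho_\perp^2=\rho^2-c^2/v$ and $\mathbf g'\sim N(0,I)$ is independent of $\mathbf f$. The variable $Z'=\mathbf f^\top\mathbf g'/\|\mathbf f\|_2$ is standard normal and independent of $\mathbf f$. Define $Z$ by
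$$
\tau Z=\mathbf f^\top\mathbf z_l/\sqrt n-\rho_\perp\sqrt v\,Z' .
$$
The right side is exactly $N(0,\tau^2)$. If $\rho_\perp$ or $\tau$ vanishes, use an independent auxiliary normal for $\mathbf g'$ or $Z$.

With $y=\|\mathbf f\|_2^2/(nv)\sim\chi_n^2/n$,
$$
H-\tau Z/\sqrt n=c(1-y)+\rho_\perp\sqrt v\,(Z'/\sqrt n)(1-\sqrt y).
$$
When $|y-1|\le2\lambda$ and $|Z'|\le\sqrt n\lambda$, this is at most $2\lambda|c|+2\lambda^2\rho\sqrt v$ in size. Finally,
$$
|c|\le|u^\top\widehat V_l|+\lambda_l\|u\|_1,\qquad \sqrt v\le\|u\|_1,\qquad \rho\le\|\beta\|_1\le t_l+2sr_l .
$$
Summing the three error bounds gives $\widehat b$. ∎

For each head $j$ in $\mathcal H$, fix an instrument $X_l$ with $|W_{lj}|\ge w$. Apply Lemma 2 to every $(k,j)\in\mathcal H$. Including the events that define $\mathcal A$, at most $2pq+3p^2\le3(p+q)^2$ events of the form (5) are excluded. Their total probability is at most $6/n^2$.

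Off these events, $l\in\mathcal C_j$, as shown in A.3. Also, if $p_l^\pm<1$, then $\widehat V_{lj}$ has the sign of $W_{lj}$. Put $Z_{kj}=-\operatorname{sgn}(W_{lj})Z$, and recall that $-\operatorname{sgn}(W_{lj})\beta_k=|\beta_j|U_{kj}$.

If $\pm U_{kj}\le0$ and $p_l^\pm<1$, the numerator in $p_l^\pm$ is positive and at most $\pm\tau Z_{kj}$. Since $\tau\le\widehat\tau$, in all cases with $\pm U_{kj}\le0$ we obtain
$$
\mathrm{Pval}_{kj}^\pm\ge p_l^\pm\ge1-\Phi(\pm Z_{kj}).
$$
When $U_{kj}=0$, it follows that $\mathrm{Pval}_{kj}\ge2\{1-\Phi(|Z_{kj}|)\}$. These lower bounds are exactly uniform. A union bound handles the edge null, and any one absent edge handles the pathway null. ∎

### A.5 Proof of Proposition 2

**Lemma 3.** *Under Assumption B, the following hold with probability tending to one, uniformly in $l$ and in $\theta$. Assumption A is satisfied, and*
$$
\|\mathbf z_l-\mathbf X\Theta e_l\|_2^2/n=O(\lambda),\qquad \lambda_l\asymp\lambda_\Psi\asymp\lambda,\qquad r_l+\|\widehat\Gamma_l-\Gamma_l\|_\infty=O(\lambda).
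$$
*Moreover, $K_l=\Theta_{ll}+o(1)$. The same statements hold for the pilot with $\lambda_0$.*

*Proof.* Assumption B gives $(\kappa+s)\lambda_0\to0$ and
$$
(\kappa+s)\lambda\lambda_0=o(n^{-1/2}). \tag{6}
$$
It also bounds $\|\cdot\|_*$ for $V$, $\Gamma$, $\Psi$ and $\Psi^{-1}$.

By Hoeffding's inequality, $\|\mathbf X^\top\mathbf X/n-Q\|_{\max}\le\lambda$ with probability at least $1-2/n^2$. On the cone of Assumption A, this gives $\|\mathbf Xv\|_2^2/n\ge(1/M-16\kappa\lambda)\|v\|_2^2$.

The vector $\mathbf X\Theta e_l$ is feasible in Step 2 of Algorithm 1, and its squared length is $n\{\Theta_{ll}+O(\lambda)\}$. Feasibility of $\mathbf z_l$ gives $\mathbf z_l^\top\mathbf X\Theta e_l/n=\Theta_{ll}+O(\lambda)$. Since $\mathbf z_l$ is shortest, expanding the square proves the claims about $\mathbf z_l$ and $K_l$. The orders of $\lambda_l$ and $\lambda_\Psi$ follow.

On $\mathcal A$, we have $\widehat c\ge1/\|\Psi^{-1}\|_*-2s\lambda_\Psi$ and $t_l=O(1)$, so $r_l=O(\lambda)$. Finally, $\|\Psi(\widehat\Gamma_l-\Gamma_l)\|_\infty\le2\lambda_l+2\lambda_\Psi t_l$, and $\|\Psi^{-1}\|_*$ is bounded. ∎

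By Lemma 3, entries of $V_l$ and $\Gamma_l$ of size at least $C\lambda$ belong to $D_l$ and $P_l$, respectively. Every $l\in\mathcal C_j$ has $|V_{lj}|\ge w/2$. This proves (i).

In case (ii), Theorem 1(B) applies. Its proof shows that no $l\in\mathcal C_j$ targets an ancestor of $Y_j$. Suppose $X_l$ targets a descendant. Choose such a target $t$ with no targeted child. Then $\Gamma_{lt}=W_{lt}/\sigma_t^2\neq0$, so $t\in P_l$ and $l$ is deleted.

Thus $V_{lj}=W_{lj}$ and $\Gamma_{lj}=W_{lj}/\sigma_j^2$. Proposition 1 gives
$$
\sum_{t\ne j}W_{lt}^2/\sigma_t^2=\sum_{m\ne j}V_{lm}\Gamma_{lm}=0,
$$
where the last equality uses $D_l\cap P_l\subseteq\{j\}$. So $l\in\mathcal L_j$.

The claim about $\widehat{\mathcal E}$ follows from $|\Gamma_{lk}|\ge w|U_{kj}|/2$ for $l\in\mathcal L_j$. ∎

### A.6 Proof of Theorem 3

Fix $l\in\mathcal L_j$, and work on the events of Lemmas 1–3. The definition of $\mathcal N_l^0$ gives
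$$
\operatorname{supp}\beta\subseteq\mathcal N_l\subseteq\mathcal N_l^0\subseteq\mathcal N .
$$
The set $\mathcal N$ is closed under taking parents, so $\Psi_{\mathcal N\mathcal N}^{-1}=B_{\mathcal N\mathcal N}\Sigma_{\mathcal N\mathcal N}^{-1}B_{\mathcal N\mathcal N}^\top$. The column of this matrix indexed by $k$, padded with zeros, is feasible in (2). Therefore $v\le v_{\mathcal N}+o(1)$.

On $\mathcal N_l^0$, the entries of $\Psi u-e_k$ and $\widehat\Psi u-e_k$ are $O(\lambda_0)$. It follows that
$$
c=u^\top\Psi\beta=\beta_k+O(\lambda_0),\qquad v\ge(\Psi u)_k^2/\Psi_{kk}\ge1-o(1).
$$
By (6), $\widehat b=o(n^{-1/2})+O(\lambda|\beta_k|)$. Also $\widehat\tau^2=v(\Theta_{ll}+\rho^2)+o(1)$.

Lemma 2 bounds the numerator in $p_l^+$ from below by
$$
\sqrt n|\beta_k|(1-o(1))-\operatorname{sgn}(W_{lj})\tau Z-o(1).
$$
Along a subsequence with $\sqrt n|\beta_k|\to\infty$, the rejection probability tends to one. Along a subsequence with $\sqrt n|\beta_k|$ bounded, $c\to0$ and $\widehat\tau/\tau\to1$. Since
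$$
\frac{\sqrt n|\beta_k|}{\sqrt{v_{\mathcal N}(\Theta_{ll}+\rho^2)}}=\zeta_l,
$$
in both cases $\mathbb P(p_l^+>\alpha)\le\Phi(z_{1-\alpha}-\zeta_l)+o(1)$. With probability tending to one, $\mathcal C_j$ is a nonempty subset of $\mathcal L_j$. A union bound finishes the proof. ∎

### A.7 Proof of Theorem 4

We construct a nearby null point at which $Y_k$ follows $Y_j$. Put $A=\mathcal N\setminus\{j,k\}$, $\delta=U_{kj}$ and $w_l=W_{lj}$. Write the regression of $Y_k$ on $(Y_A,X)$ as
$$
Y_k=g^\top Y_A+h^\top X+\xi .
$$
Here $h_l=0$, because $V_l$ vanishes on $A\cup\{k\}$. Substituting into the equation of $Y_j$ gives
$$
Y_j=(U_{Aj}+\delta g)^\top Y_A+(W_{\cdot j}+\delta h)^\top X+e,\qquad e=\delta\xi+\varepsilon_j . \tag{7}
$$
Let $\bar\sigma^2=\operatorname{Var}e=\sigma_j^2+o(1)$. Regressing $\xi$ on $e$ gives $\xi=\gamma e+\xi'$, with $\operatorname{Var}\xi'=1/v_{\mathcal N}$ and $\gamma=\delta/(\sigma_j^2v_{\mathcal N})$. Through (7), $e$ is a linear function of $(Y_A,Y_j,X)$ whose coefficient on $X_l$ is $-w_l$.

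Define $\theta'$ by keeping the law of $(Y_A,Y_j)$ given $X$ and the equations of $\mathrm{de}(j)$, and setting
$$
Y_k=g^\top Y_A+h^\top X+\gamma e+D+\xi',\qquad
D=\gamma w_l\,\frac{(\Theta X)_l-(w_l/\bar\sigma^2)e}{\Theta_{ll}+w_l^2/\bar\sigma^2}.
$$
The coefficient of $X_l$ in $D$ is $\gamma w_l$, so $X_l$ drops out of this equation. In the order $A,j,k,\mathrm{de}(j)$, we therefore have a DAG model with $U'_{kj}=0$. In it, $X_l$ is an instrument of $Y_j$ with coefficient $w_l$.

We check the remaining constraints of $\mathcal P_j$. By (7), $Y_j$ has at most $d$ parents. Each $Y_m$ changes by a multiple $\nu_mD$, and $\nu_m^2\le v_{\mathcal N}$ because $\Psi_{mm}\ge\nu_m^2\operatorname{Var}\xi'$. Hence the columns of $V$ gain entries only on $\operatorname{supp}\Theta_{\cdot l}$, and the $\Psi_{mm}$ change by $o(1)$. So $\theta'\in\mathcal P_j$ for large $n$.

Given the observations of $(Y_A,Y_j,X)$, the log-likelihood ratio of $\theta'$ to $\theta$ is $N(-J/2,J)$ under $\theta$, where $J=v_{\mathcal N}\sum_iD_i^2$. We have
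$$
\mathbb ED^2=\frac{\gamma^2w_l^2}{\Theta_{ll}+w_l^2/\bar\sigma^2},
$$
and $D$ has bounded kurtosis. Thus $J\to\zeta^2$ in probability under both laws. The Neyman–Pearson lemma gives the bound. ∎

### A.8 Proofs of Theorem 5 and Proposition 3

For $F,G$ as in Section 3.2.2, define
$$
\psi_{F,G}=\sum_{a,b}F_{ab}(\Theta X)_{\iota(a)}\varepsilon_b+\sum_{a<b}G_{ab}\varepsilon_a\varepsilon_b,\qquad \mathcal V=\operatorname{Var}\psi_{F,G}.
$$
Since $Y=V^\top X+T^\top\varepsilon$ and $\Psi B=T^\top\Sigma$, we have for $a\ne b$
$$
\mathbb E[\psi_{F,G}\,Y_a\varepsilon_b/\sigma_b^2]=(V_\iota^\top F+\Psi BG)_{ab}. \tag{8}
$$

**Proof of (A).** Condition on the pilot, on an event where Lemmas 1 and 3 hold for it. If the fallback is used, Theorem 2 applies.

Otherwise, Theorem 1(A) shows that each $\iota(m)$ is an instrument of strength at least $w$, and that $\Delta=B-\widehat B$ is supported on $\mathcal F$. By Lemmas 1 and 3, the columns of $\Delta$ are $O(\lambda)$ in $\ell_\infty$ and $O(s\lambda)$ in $\ell_1$. The same bounds hold for the pilot with $\lambda_0$. Expanding,
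$$
\widetilde U-U_{kj}=\langle F,\widehat V_\iota B\rangle+\tfrac12\langle G,B^\top\widehat\Psi B\rangle+\langle e_ke_j^\top-\widehat V_\iota^\top F-\widehat\Psi BG,\Delta\rangle+\tfrac12\langle G,\Delta^\top\widehat\Psi\Delta\rangle .
$$
The entries of $\widehat V_\iota-\widehat V_\iota^0$ and $\widehat\Psi B-\widehat\Psi^0\widehat B^0$ are $O(\lambda_0)$. So (4) makes the third term $O(s\lambda\lambda_0)$. The fourth term is $O(s\lambda^2)$.

The matrix $V_\iota B$ is diagonal, and $\mathbf EB$ is the matrix of structural errors $\boldsymbol\varepsilon$. By Lemma 1, the first two terms equal
$$
n^{-1}\sum_{a,b}F_{ab}\mathbf z_{\iota(a)}^\top\boldsymbol\varepsilon_{\cdot b}+n^{-1}\sum_{a<b}G_{ab}\boldsymbol\varepsilon_{\cdot a}^\top\boldsymbol\varepsilon_{\cdot b}+O(\kappa\lambda^2).
$$
Replacing $\mathbf z_l$ by $\mathbf X\Theta e_l$ adds a centered term whose variance given the design is $O(\lambda/n)$. Therefore, by (6),
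$$
\sqrt n(\widetilde U-U_{kj})=n^{-1/2}\sum_i\psi_{F,G}(X_i,\varepsilon_i)+o_P(1). \tag{9}
$$

The $\ell_1$ constraint bounds the third moments of $\psi_{F,G}$. With Lemma 3, it also gives $\widehat{\mathcal V}=\mathcal V+o(1)$, uniformly over the constraint set. By (4), the covariance (8) at $(k,j)$ is $1+o(1)$, so $\mathcal V$ is bounded away from zero. The Berry–Esseen theorem proves (A), uniformly over $\mathcal P^*$.

**Proof of (B).** A combination of the listed scores, with coefficients $h$ for $U$ and $g$ for $W$, equals
$$
\sum_b(f_b^\top X)\varepsilon_b+\sum_{a<b}G_{ab}\varepsilon_a\varepsilon_b,
$$
where
$$
f_b=\frac{(Vh+g)_{\cdot b}}{\sigma_b^2},\qquad G_{ab}=\frac{(Th)_{ab}}{\sigma_b^2}+\frac{(Th)_{ba}}{\sigma_a^2}.
$$
We used $(Th)_{bb}=0$. If the combination vanishes, then $Vh+g=0$. Its rows $\iota(a)$ give $Th=0$, so $h=g=0$. Thus $\mathcal J$ is nonsingular.

Now take $(h,g)$ to be column $(k,j)$ of $\mathcal J^{-1}$, and call the combination $\psi^\circ$. It has variance $v^\circ$. It has covariance one with the score of $U_{kj}$ and covariance zero with the other scores.

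Orthogonality to the $W$-scores says that $Qf_b$ is supported on $\{\iota(a):a\ne b\}$. Hence $\psi^\circ=\psi_{F,G}$ with $F_{ab}=(Qf_b)_{\iota(a)}$, and $\|F\|_1+\|G\|_1$ is bounded.

By Theorem 1(B) and Proposition 2, with probability tending to one under $\theta^\circ$, the pilot finds $\iota$ and the ARG. By (8), this $(F,G)$ is then feasible in (4), so $\widehat{\mathcal V}\le v^\circ+o(1)$. These events persist under the alternative by contiguity, which is shown next. Then (9) gives (B).

**Proof of (C).** Change the $i$th listed coordinate by $t/\sqrt n$. The likelihood ratio is
$$
\Lambda=\exp(tS_i-t^2J_i/2),
$$
where $S_i$ is the summed score divided by $\sqrt n$. Given the relevant regressor, $S_i\sim N(0,J_i)$. Here $J_i$ is $n^{-1}$ times a sum of $n+n_0$ squares of i.i.d. uniformly sub-Gaussian variables.

Thus $\mathbb E\Lambda^2=\mathbb Ee^{t^2J_i}$ is bounded for fixed $t$, which proves contiguity. For $|t|\le1$,
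$$
\mathbb E(\Lambda-1-tS_i)^2=\mathbb E(e^{t^2J_i}-1-t^2J_i)=O(t^4).
$$
So a test $\varphi$ has power $\mathbb E\varphi+t\,\mathbb E[\varphi S_i]+O(t^2)$ at the perturbed point. Expectations here are under $\theta^\circ$.

Let $\alpha_n$ be the size of $\varphi$, and put $\epsilon=\alpha_n-\mathbb E\varphi\in[0,1]$. For $i\ne(k,j)$, the perturbed point is null. Taking $t=\pm\sqrt\epsilon$, or letting $t\to0$ if $\epsilon=0$, gives $|\mathbb E[\varphi S_i]|\le C\sqrt\epsilon$.

Let $Z_n$ be the sum of $\psi^\circ$ over the observations, divided by $\sqrt{nv^\circ}$. It is asymptotically standard normal with bounded variance. Writing $z=z_{1-\alpha}$,
$$
\mathbb E[\varphi Z_n]\le\mathbb E(Z_n-z)_++z\alpha_n\le\Phi'(z)+o(1).
$$
Moreover, $\sqrt{v^\circ}Z_n=v^\circ S_{kj}+\sum_{i\ne(k,j)}c_iS_i$ with $\sum_i|c_i|$ bounded, and $v^\circ\ge1/\mathcal J_{kj,kj}$ is bounded away from zero. Hence
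$$
\mathbb E[\varphi S_{kj}]\le\Phi'(z)/\sqrt{v^\circ}+C\sqrt\epsilon+o(1).
$$
The power is therefore at most
$$
\alpha-\epsilon+\delta\Phi'(z)/\sqrt{v^\circ}+C\delta\sqrt\epsilon+C\delta^2+o(1).
$$
Since $C\delta\sqrt\epsilon-\epsilon\le C^2\delta^2/4$, part (C) follows. ∎

**Proof of Proposition 3.** We use the relative parametrization $h=BA$, familiar from independent component analysis (Amari and Cardoso, 1997). It maps the matrices supported on the listed $U$-coordinates bijectively onto themselves.

The score of $A_{ab}$ is $(W_{\cdot a}^\top X+\varepsilon_a)\varepsilon_b/\sigma_b^2$. For diagonal $Q$, projecting out the $W$-scores leaves
$$
(W_{\iota(a)a}X_{\iota(a)}+\varepsilon_a)\varepsilon_b/\sigma_b^2 .
$$
This has variance $\sigma_a^2(1+\pi_a)/\sigma_b^2$. These variables are uncorrelated, except that the pair $(a,b),(b,a)$ has covariance one. Both members of such a pair are listed exactly when neither variable is an ancestor of the other.

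Inverting the blocks of size one and two gives the variance $\sigma_j^2/\{\sigma_a^2(\pi_a+\rho_a)\}$ for $A_{aj}$, because $R_{\iota(j)}^2=1-1/(1+\pi_j)$. Since $h_{kj}=\sum_aB_{ka}A_{aj}$, the formula follows.

The blocks containing $j$ have bounded inverses, as $\pi_j\ge w^2/M$. So the efficient direction has $\|A\|_1=O(\sum_a|B_{ka}|)$. Its $U$-part is $BA$, and its $W$-part is $-VBA$ restricted to the listed coordinates. Both have bounded $\ell_1$ norm. ∎

### A.9 Proof of Theorem 6

The alternative has the reversed representation
$$
Y_2=X_1+X_2+e_2,\qquad Y_1=\tfrac12(Y_2+X_1-X_2)+e_1,
$$
with independent errors of variances $1$ and $1/4$. Add $X_2/n$ to the equation of $Y_1$, and call the resulting law $P$. Its Kullback–Leibler divergence from the alternative is $2/n$.

Take disjoint sets $A_1,A_2\subseteq\{3,\dots,q\}$ of size $m=\lfloor(q-2)/2\rfloor$. For $a\in A_1$ and $b\in A_2$, obtain $P_{ab}$ from $P$ by adding $wX_a$ to the equation of $Y_2$ and $wX_b$ to that of $Y_1$. Each $P_{ab}$ lies in $\mathcal P$, has $U_{12}=0$, and satisfies (1A) and (1C). It also satisfies (1B), because $X_1,X_2,X_a$ have total effects $1,1/n,w/2$ on $Y_1$.

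Let $\bar P$ be the uniform mixture of the $P_{ab}$. Integrating over the errors and then over the signs gives
$$
\mathbb E_P\Big(\frac{d\bar P}{dP}\Big)^2=\prod_{c\in\{1,4\}}\Big\{\frac{e^{cnw^2}}m+\Big(1-\frac1m\Big)\cosh^n(cw^2)\Big\}\le\Big(\frac{q^{4/5}}m+e^{8nw^4}\Big)^2\to1 .
$$
So the total variation distance between $\bar P$ and the alternative tends to zero. An honest test rejects under $\bar P$ with probability at most $\alpha+o(1)$, which proves the claim. ∎

## References

Amari, S. and Cardoso, J.-F. (1997). Blind source separation: semiparametric statistical approach. *IEEE Transactions on Signal Processing* 45.

Berger, R. L. and Boos, D. D. (1994). P values maximized over a confidence set for the nuisance parameter. *Journal of the American Statistical Association* 89.

Cai, T. T. and Guo, Z. (2017). Confidence intervals for high-dimensional linear regression: minimax rates and adaptivity. *Annals of Statistics* 45.

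Chen, L., Li, C., Shen, X. and Pan, W. (2024). Discovery and inference of a causal network with hidden confounding. arXiv:2309.09420.

Gautier, E. and Tsybakov, A. B. (2011). High-dimensional instrumental variables regression and confidence sets. arXiv:1105.2454.

Guo, Z. (2023). Causal inference with invalid instruments: post-selection problems and a solution using searching and sampling. arXiv:2104.06911.

Hausman, J. A., Newey, W. K. and Taylor, W. E. (1987). Efficient estimation and identification of simultaneous equation models with covariance restrictions. *Econometrica* 55.

Hou, X., Park, K. and Li, H. (2026). Statistical inference for causal discovery under selection and latent variables via single-target interventions. arXiv:2609.28856.

Javanmard, A. and Montanari, A. (2014). Confidence intervals and hypothesis testing for high-dimensional regression. *Journal of Machine Learning Research* 15.

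Kang, H., Lee, Y., Cai, T. T. and Small, D. S. (2022). Two robust tools for inference about causal effects with invalid instruments. arXiv:2006.01393.

Laurent, B. and Massart, P. (2000). Adaptive estimation of a quadratic functional by model selection. *Annals of Statistics* 28.

Li, C., Shen, X. and Pan, W. (2023). Inference for a large directed acyclic graph with unspecified interventions. *Journal of Machine Learning Research* 24. arXiv:2110.03805.

Li, P. (2026). Common-DAG support from targeted covariance changes under confounding. arXiv:2611.15052.

Robins, J. M., Scheines, R., Spirtes, P. and Wasserman, L. (2003). Uniform consistency in causal inference. *Biometrika* 90.

Rosenbaum, M. and Tsybakov, A. B. (2010). Sparse recovery under matrix uncertainty. *Annals of Statistics* 38.

Wang, M., Shen, X. and Pan, W. (2024). Causal discovery with generalized linear models through peeling algorithms. arXiv:2310.16698.

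Zhang, C.-H. and Zhang, S. S. (2014). Confidence intervals for low dimensional parameters in high dimensional linear models. *Journal of the Royal Statistical Society, Series B* 76.

Zhao, R. (2026). How long must an honest confidence interval be after causal discovery? Benign and malignant weak edges. arXiv:2611.30256.

Zou, J., Li, W. and Lin, W. (2025). Semiparametric causal discovery and inference with invalid instruments. arXiv:2504.12085.
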